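\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand\C{\mathcal{C}}
\newcommand\K{\mathbb{K}}
\newcommand\id{\mathrm{id}}
\newcommand\m{\mathrm{m}}
\newcommand\eps{\varepsilon}
\newcommand\ot{\otimes}
\newcommand\la{\triangleright}
\newcommand\ra{\triangleleft}
\newcommand\rz{{\langle 0\rangle}}
\newcommand\ro{{\langle 1\rangle}}
\allowdisplaybreaks

\begin{document}

\title{\bfseries Cross Product Bialgebras, Hopf Data and Antipodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
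\noindent
Bespalov and Drabant attached to every cross product bialgebra a Hopf datum,
which consists of two actions and two coactions of the tensor factors on each
other. Their main theorem gives a converse when one of these four morphisms is
trivial. We decide whether the converse holds in general. It does not: over
every non-zero commutative ring there is a Hopf datum with factors of ranks $2$
and $6$ which yields no bialgebra. On the other hand, in any braided monoidal
category, a Hopf datum yields a bialgebra as soon as one of its two factors has
an antipode. No (co-)action has to be trivial and the antipode need not be
invertible. The cross product is a Hopf algebra if and only if both factors have
antipodes. Hence Hopf data with antipodes classify all cross product Hopf
algebras, without any supplementary identity.
\end{abstract}

\section*{Introduction}

Radford's biproducts \cite{Rad85} and Majid's double cross products and bicross
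products \cite{Maj90} are bialgebras on a tensor product $A\ot B$, built from
actions and coactions of $A$ and $B$ on each other. Their common generalization,
the cross product bialgebra, is due to Bespalov and Drabant \cite{BD99} and
independently to Caenepeel, Ion, Militaru and Zhu \cite{CIMZ00}. It is shown in
\cite{BD99} that every cross product bialgebra determines two actions and two
coactions which obey eleven compatibility identities. Such a system is called a
Hopf datum. Conversely, a Hopf datum makes $A\ot B$ an algebra and a coalgebra.
The problem is whether these two structures form a bialgebra.

Bespalov and Drabant proved this for recursive Hopf data, for which a certain
iteration terminates \cite[Theorem 2.14]{BD99}. Their main theorem
\cite[Theorem 2.16]{BD99} identifies trivalent Hopf data, that is, those with at
least one trivial (co-)action, with trivalent cross product bialgebras. They
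asked whether a larger class admits such a description. The sequel \cite{BD01}
treats a wider notion of Hopf datum with cocycles, remarks that this notion does
not suffice in general, and again imposes extra relations. For the original
notion, Bulacu, Caenepeel and Torrecillas \cite[Introduction]{BCT13} record that
they do not know whether the eleven identities are sufficient. They obtain
necessary and sufficient conditions by supplementing the list
\cite[Theorem 5.4]{BCT13}. The recent work of Li \cite[Section 2]{Li26}
accordingly distinguishes Hopf data (there called matched pairs) from Hopf data
obeying a supplementary identity (Hopf matched pairs), and assumes that identity
also when both factors have antipodes.

We show that the eleven identities are not sufficient in general, so that the
supplement of \cite{BCT13} cannot be omitted for bialgebras. We also show that it
can always be omitted for Hopf algebras. In fact it is enough that the identity
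of just one factor is convolution invertible. This holds in every braided
category, with no finiteness assumption and no condition on the (co-)actions.
For Hopf algebras the trivalence hypothesis therefore disappears from the main
theorem of \cite{BD99}, and nothing has to be put in its place.

Section \ref{prelim} fixes notation and recalls Hopf data. Section \ref{main}
contains the positive results, Theorems \ref{thm-bialg} and \ref{thm-class}.
In Section \ref{two} we study Hopf data whose first factor has rank two. There we
construct the counterexample (Theorem \ref{thm-counter}). We also give a
four-dimensional cross product Hopf algebra whose Hopf datum is neither trivalent
nor recursive.

\section{Preliminaries}\label{prelim}

Throughout, $\C$ is a strict braided monoidal category with braiding $\Psi$.
Tensor products of algebras and of coalgebras carry the braided tensor product
structures. Composition is written as juxtaposition and binds more strongly than
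all other operations. For morphisms $x:X\to R$ and $y:Y\to R$ into an algebra we
put
\[
x\cdot y:=\m_R(x\ot y):X\ot Y\to R .
\]
This product is associative and is preserved by algebra morphisms. If $X=Y$ is a
coalgebra, then $x*y=(x\cdot y)\Delta_X$ is the convolution product, with unit
$\eta\eps$. By naturality of $\Psi$, an identity for products in $R$ or in $R'$
may be applied to the corresponding factor of a product in $R\ot R'$.

If $A$ is both an algebra and a coalgebra, an \emph{antipode} of $A$ is a
two-sided convolution inverse of $\id_A$. We do not require $A$ to be a
bialgebra.

\subsection{Hopf Data}

We use Sweedler's notation $\Delta(a)=a_1\ot a_2$ to display the axioms. In $\C$
their right hand sides are read as follows. First all comultiplications and
coactions are applied. Then the strands are permuted by the positive braid in
which any two strands cross at most once. Finally the actions and multiplications
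are applied. This reproduces the diagrams of \cite[Definition 2.5]{BD99}, where
$A$ and $B$ are called $B_1$ and $B_2$.

\begin{definition}\label{def-datum}
Let $A$ and $B$ be algebras and coalgebras whose counits are algebra morphisms
and whose units are coalgebra morphisms. Let $A$ be a left $B$-module by
$b\la a$ and a left $B$-comodule by $\nu_l(a)=a_{[-1]}\ot a_{[0]}$. Let $B$ be a
right $A$-module by $b\ra a$ and a right $A$-comodule by
$\nu_r(b)=b_\rz\ot b_\ro$. Put
\begin{equation}\label{phis}
\phi_{2,1}(b\ot a)=b_1\la a_1\ot b_2\ra a_2,\qquad
\phi_{1,2}(a\ot b)=a_{[-1]}b_\rz\ot a_{[0]}b_\ro .
\end{equation}
These data form a Hopf datum if
\begin{gather*}
1\ra a=\eps(a)1=a_{[-1]}\eps(a_{[0]}),\qquad
b\la 1=\eps(b)1=\eps(b_\rz)b_\ro,\\
\eps(b\la a)=\eps(b)\eps(a)=\eps(b\ra a),\qquad \nu_l(1)=1\ot1=\nu_r(1),
\end{gather*}
and the following identities hold.
\begin{align}
\Delta(aa')&=a_1(a_{2[-1]}\la a'_1)\ot a_{2[0]}a'_2,\tag{H1}\\
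\Delta(bb')&=b_1b'_{1\rz}\ot(b_2\ra b'_{1\ro})b'_2,\tag{H2}\\
\phi_{1,2}\phi_{2,1}(b\ot a)
 &=(b_{1\rz}\ra a_1)a_{2[-1]}\ot b_{1\ro}(b_2\la a_{2[0]}),\tag{H3}\\
(bb')\ra a&=\big(b\ra(b'_1\la a_1)\big)(b'_2\ra a_2),\tag{H4}\\
b\la(aa')&=(b_1\la a_1)\big((b_2\ra a_2)\la a'\big),\tag{H5}\\
\Delta(b_\rz)\ot b_\ro
 &=b_{1\rz}\ot b_{1\ro[-1]}b_{2\rz}\ot b_{1\ro[0]}b_{2\ro},\tag{H6}\\
a_{[-1]}\ot\Delta(a_{[0]})
 &=a_{1[-1]}a_{2[-1]\rz}\ot a_{1[0]}a_{2[-1]\ro}\ot a_{2[0]},\tag{H7}\\
\Delta(b\ra a)&=(b_1\ra a_1)a_{2[-1]}\ot b_2\ra a_{2[0]},\tag{H8}\\
\Delta(b\la a)&=b_{1\rz}\la a_1\ot b_{1\ro}(b_2\la a_2),\tag{H9}\\
\nu_r(bb')&=b_{1\rz}b'_\rz\ot b_{1\ro}(b_2\la b'_\ro),\tag{H10}\\
\nu_l(aa')&=(a_{[-1]}\ra a'_1)a'_{2[-1]}\ot a_{[0]}a'_{2[0]}.\tag{H11}
\end{align}
\end{definition}

For a Hopf datum the object $H:=A\ot B$ is an algebra and a coalgebra through
\begin{equation}\label{structure}
\m=(\m_A\ot\m_B)(\id_A\ot\phi_{2,1}\ot\id_B),\qquad
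\Delta=(\id_A\ot\phi_{1,2}\ot\id_B)(\Delta_A\ot\Delta_B),
\end{equation}
with unit $\eta_A\ot\eta_B$ and counit $\eps_A\ot\eps_B$
\cite[Proposition 2.6]{BD99}. A \emph{cross product bialgebra} is a bialgebra of
the form \eqref{structure}, with this unit and counit, for arbitrary morphisms
$\phi_{2,1}$ and $\phi_{1,2}$. By \cite[Proposition 2.7]{BD99} these two
morphisms are then given by \eqref{phis} for a Hopf datum. This datum is unique,
since units and counits recover the (co-)actions from \eqref{phis}.

From now on $\id$ without index means $\id_H$. For every Hopf datum,
$i=\id_A\ot\eta_B$ and $j=\eta_A\ot\id_B$ are algebra morphisms into $H$, and
$p=\id_A\ot\eps_B$ and $q=\eps_A\ot\id_B$ are coalgebra morphisms out of $H$.
Put $\lambda:=(\id_A\ot\nu_l)\Delta_A:A\to H\ot A$. The (co-)unit conditions show
that $\eps_H$ is an algebra morphism, that $\Delta\eta=\eta\ot\eta$, and that
\begin{gather}
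i\cdot j=\id=(p\ot q)\Delta,\qquad ip*jq=\id,\qquad
 \Delta=\Delta i\cdot\Delta j,\label{fact}\\
p(i\cdot\id)=\id_A\cdot p,\quad p(\id\cdot j)=p\ot\eps,\quad
q(i\cdot\id)=\eps\ot q,\quad q(\id\cdot j)=q\cdot\id_B,\label{lin}\\
\Delta i=(\id\ot i)\lambda,\qquad (p\ot\id_A)\lambda=\Delta_A,\qquad
(\id\ot q)\Delta j=(j\ot\id_B)\Delta_B.\label{colin}
\end{gather}
In particular $\lambda$ is a left $H$-coaction, and $(\id\ot\eps)\lambda=i$.

We shall use the two symmetries of Definition \ref{def-datum} observed in
\cite{BD99}. \emph{Duality} passes to the opposite category. It exchanges $\m$
with $\Delta$, $i$ with $p$, and $j$ with $q$. \emph{Mirror symmetry} reverses
the tensor product. It exchanges $A$ with $B$, $i$ with $j$, and $p$ with $q$.
Both symmetries send antipodes to antipodes.

\section{Hopf Data with Antipodes}\label{main}

In this section we fix a Hopf datum. We have to compare the endomorphisms
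\[
F_1:=\Delta\m\qquad\text{and}\qquad
F_2:=\Delta\cdot\Delta=(\m\ot\m)\Delta_{H\ot H}
\]
of $H\ot H$, since $H$ is a bialgebra if and only if $F_1=F_2$. The index $k$
always runs over $\{1,2\}$.

\subsection{Partial Bialgebra Identities}

The first two lemmas need no antipode. They rearrange the axioms in the spirit of
\cite[Proposition 2.9]{BD99} and \cite{BCT13}.

\begin{lemma}\label{partial}
Every Hopf datum satisfies
\begin{align*}
&\text{\rm(a)}\ \ F_1(i\ot\id)=F_2(i\ot\id),&
&\text{\rm(b)}\ \ F_1(\id\ot j)=F_2(\id\ot j),\\
&\text{\rm(c)}\ \ (p\ot\id)F_1=(p\ot\id)F_2,&
&\text{\rm(d)}\ \ (\id\ot q)F_1=(\id\ot q)F_2,\\
&\text{\rm(e)}\ \ (q\ot p)F_1(j\ot i)=(q\ot p)F_2(j\ot i).
\end{align*}
Moreover $\lambda$ and $\Delta i$ are algebra morphisms.
\end{lemma}

\begin{proof}
By (H1) and (H11),
\[
\lambda(aa')=a_1(a_{2[-1]}\la a'_1)\ot(a_{2[0][-1]}\ra a'_2)a'_{3[-1]}
\ot a_{2[0][0]}a'_{3[0]} .
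\]
By coassociativity of $\nu_l$ and \eqref{structure}, this is the product
$\lambda(a)\lambda(a')$ in $H\ot A$. In both expressions each crossing is a
$\Psi$ between a strand coming from $a$ and one coming from $a'$, so the
calculation is valid in $\C$. Thus $\lambda$ and $\Delta i$ are algebra
morphisms. Now \eqref{fact} gives
\[
\Delta(i\cdot\id)=\Delta(i\cdot i\cdot j)=\Delta(i\cdot i)\cdot\Delta j
=\Delta i\cdot\Delta i\cdot\Delta j=\Delta i\cdot\Delta ,
\]
which is (a). The two symmetries yield (b), (c) and (d). The two sides of (e) are
the two sides of (H3).
\end{proof}

\begin{lemma}\label{recon}
The morphisms $F_k$ satisfy
\begin{align}
F_k&=\big((\id\ot p)F_k\ot q\m\big)\Delta_{H\ot H},\label{R1}\\
F_k&=\big(p\m\ot(q\ot\id)F_k\big)\Delta_{H\ot H}.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{fact} we have $F_k=(\id\ot(p\ot q)\Delta)F_k$. For $k=1$,
coassociativity and Lemma \ref{partial}(d) turn this into
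\[
\big((\id\ot p)\Delta\ot q\big)F_1=\big((\id\ot p)\Delta\ot q\big)F_2
=\big((\id\ot p)F_1\ot q\m\big)\Delta_{H\ot H}.
\]
For $k=2$ the same two facts, used in the opposite order, give
\[
\big(\m\ot(p\ot q)F_1\big)\Delta_{H\ot H}
=\big(\m\ot(p\ot q)F_2\big)\Delta_{H\ot H}
=\big((\id\ot p)F_2\ot q\m\big)\Delta_{H\ot H}.
\]
Identity \eqref{R2} is the mirror image of \eqref{R1}.
\end{proof}

\subsection{An Antipode on One Factor}

In this subsection $A$ has an antipode $S$. Note that $\eps S=\eps$, because
$\eps$ is an algebra morphism. The idea is to extend Lemma \ref{partial}(a) from
$A$ to the coefficients of the convolution inverse of $\nu_l$. These coefficients
lie in $B$, so that Lemma \ref{partial}(e) applies to them as well.

To handle coefficients in $\C$ we work in the algebra $R:=H\ot A$. Put
$\Delta':=\Delta\ot\id_A:R\to H\ot H\ot A$ and
\begin{gather*}
\kappa:=\id\ot\eta_A,\qquad \rho:=(\id\ot p)\Delta,\qquad s:=\eta_H\ot Sp
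 \qquad(H\to R),\\
\iota:=\kappa i,\qquad \nu:=(j\ot\id_A)\nu_l\qquad(A\to R).
\end{gather*}
Then $\kappa$ and $\iota$ are algebra morphisms, and $\lambda=\rho i=\iota*\nu$.
Lemma \ref{partial}(a), \eqref{lin} and \eqref{colin} give
\begin{equation}\label{rho-lin}
\rho(i\cdot\id)=\lambda\cdot\rho .
\end{equation}
Since $\rho=\kappa*(\eta_H\ot p)$ and $p$ is a coalgebra morphism, we have
$\rho*s=\kappa$. Therefore
\begin{equation}\label{untwist}
\lambda\cdot\kappa=(\lambda\cdot\rho\cdot s)(\id_A\ot\Delta).
\end{equation}

\begin{definition}
A morphism $x:X\to R$ is called multiplicative if
\begin{equation}\label{mult}
\Delta'(x\cdot y)=\Delta'x\cdot\Delta'y
\end{equation}
for every morphism $y:Y\to R$.
\end{definition}

Multiplicative morphisms are closed under the product $\cdot$ and under
precomposition, hence under convolution. By Lemma \ref{partial}(a), $\iota$ is
multiplicative. By Lemma \ref{partial}(b),
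\begin{equation}\label{right}
\text{\eqref{mult} holds for every $x$ if $y$ factors through $j\ot\id_A$.}
\end{equation}
This applies to $y=s$ and to $y=\eta_H\ot\id_A$. Since
$\id_R=\kappa\cdot(\eta_H\ot\id_A)$, a morphism $x$ is multiplicative as soon as
\eqref{mult} holds for $y=\kappa$.

\begin{lemma}\label{nubar}
The morphisms $\lambda$ and $\bar\nu:=\lambda S*\iota$ are multiplicative.
Furthermore $\bar\nu$ factors through $j\ot\id_A$, and
$\lambda S=\bar\nu*\iota S$.
\end{lemma}

\begin{proof}
Coassociativity gives $\Delta'\rho=(\id\ot\rho)\Delta$. Hence
\[
\Delta'(\lambda\cdot\rho)=(\id\ot\rho)\Delta(i\cdot\id)
=(\id\ot\rho)(\Delta i\cdot\Delta)
=(\id\ot\rho)\Delta i\cdot(\id\ot\rho)\Delta
=\Delta'\lambda\cdot\Delta'\rho .
\]
The first equality is \eqref{rho-lin} and the second is Lemma \ref{partial}(a).
The third is \eqref{rho-lin} in the second tensor factor, which is applicable
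because $\Delta i=(\id\ot i)\lambda$. From \eqref{untwist} and \eqref{right} we
now obtain
\[
\Delta'(\lambda\cdot\kappa)
=(\Delta'\lambda\cdot\Delta'\rho\cdot\Delta's)(\id_A\ot\Delta)
=\Delta'\lambda\cdot\Delta'(\rho*s)=\Delta'\lambda\cdot\Delta'\kappa .
\]
So $\lambda$ is multiplicative, and then so is $\bar\nu$.

The algebra morphisms $\lambda$ and $\iota$ have the convolution inverses
$\lambda S$ and $\iota S$. Thus $\lambda S=\bar\nu*\iota S$, and $\bar\nu$ is the
convolution inverse of $\nu=\iota S*\lambda$. Let $\Pi=jq\ot\id_A$. The last
identity of \eqref{lin} gives $\Pi\bar\nu*\nu=\Pi(\bar\nu*\nu)=\eta\eps$. Hence
$\Pi\bar\nu=\bar\nu$.
\end{proof}

For $x:X\to R$ and $y:Y\to H$ we abbreviate
\[
F_k[x,y]:=(F_k\ot\id_A)(\id\ot\Psi_{A,H})(x\ot y).
\]
By the definition of the tensor product algebras,
\begin{equation}\label{bracket}
F_1[x,y]=\Delta'(x\cdot\kappa y),\qquad F_2[x,y]=\Delta'x\cdot\Delta'\kappa y .
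\end{equation}
The next proposition is the only place in this subsection where (H3) is used.

\begin{proposition}\label{key}
The following identities hold.
\begin{align}
(\id\ot Sp)F_1(\id\ot i)&=(\id\ot Sp)F_2(\id\ot i),\label{key1}\\
(\id\ot p)F_1(\id\ot iS)&=(\id\ot p)F_2(\id\ot iS).\label{key2}
\end{align}
\end{proposition}

\begin{proof}
Put $z_k:=F_k(j\ot i)$ and
\[
G_k:=\Delta'\bar\nu\cdot(z_k\ot\eta_A):A\ot B\ot A\to H\ot H\ot A .
\]
Since $\bar\nu$ is multiplicative, \eqref{bracket} shows that
$G_k=F_k[\bar\nu\cdot\kappa j,\,i]$. The morphism $\bar\nu\cdot\kappa j$ factors
through $j\ot\id_A$. Therefore Lemma \ref{partial}(e) gives
\begin{equation}\label{G}
(q\ot p\ot\id_A)G_1=(q\ot p\ot\id_A)G_2 .
\end{equation}

Let $\Xi:=\m_A(Sp\ot\id_A):R\to A$. Then $\Xi\rho=(S*\id_A)p=\eta\eps$, so that
$\Xi(\lambda\cdot\rho)=\eta(\eps\ot\eps)$ by \eqref{rho-lin}. Moreover
$\Xi(x\cdot s)=\Xi x\cdot Sp$ for every $x$. Hence \eqref{untwist} yields
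\[
\Xi(\lambda\cdot\kappa)=\eps\ot Sp .
\]
Now let $z:Z\to H\ot H$ be any morphism. We have
$\Delta'\lambda=(\id\ot\lambda)\lambda$ and $z\ot\eta_A=(\id\ot\kappa)z$. Using
$(\id\ot\eps)\lambda=i$ and \eqref{lin} we find
\begin{equation}\label{strip}
\begin{split}
(q\ot\Xi)\big(\Delta'\lambda\cdot(z\ot\eta_A)\big)
&=\big(q\m\ot\Xi(\lambda\cdot\kappa)\big)(\id\ot\Psi_{A,H}\ot\id)(\lambda\ot z)\\
&=(q\m\ot Sp)(i\ot z)=\eps\ot(q\ot Sp)z .
\end{split}
\end{equation}
Since $\lambda$ is multiplicative,
$\Delta'\bar\nu=\Delta'\lambda S*(\Delta i\ot\eta_A)$. By Lemma
\ref{partial}(a) and \eqref{fact} we have $\Delta i\cdot z_k=F_k(\id\ot i)$. Thus
\[
G_k=\Big(\Delta'\lambda S\cdot\big(F_k(\id\ot i)\ot\eta_A\big)\Big)
(\Delta_A\ot\id_{B\ot A}),
\]
and \eqref{strip} together with $\eps S=\eps$ gives
\[
(q\ot\Xi)G_k=(q\ot Sp)F_k(\id\ot i).
\]
By \eqref{G} this morphism does not depend on $k$. Finally, \eqref{R2} and
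\eqref{colin} give
\[
(\id\ot Sp)F_k(\id\ot i)=\big(p\m\ot(q\ot Sp)F_k(\id\ot i)\big)
(\id\ot\Psi_{H,H}\ot\id_A)(\Delta\ot\lambda).
\]
This proves \eqref{key1}. The hypothesis on $A$ and the morphisms $F_k$ are
self-dual, and \eqref{key2} is \eqref{key1} for the dual Hopf datum.
\end{proof}

We cannot cancel $S$ in Proposition \ref{key}, since it need not be monic or
epic. The formula $\lambda S=\bar\nu*\iota S$ makes this unnecessary.

\begin{theorem}\label{thm-bialg}
Let $(A,B,\la,\nu_l,\ra,\nu_r)$ be a Hopf datum in a braided monoidal category.
If $A$ or $B$ has an antipode, then $H=A\ot B$ with the structure
\eqref{structure} is a bialgebra.
\end{theorem}

\begin{proof}
By mirror symmetry we may assume that $A$ has an antipode $S$. We first claim
that
\[
(F_k\ot\id_A)\big(\id\ot(\bar\nu\cdot\iota S)\big)=F_k[\kappa\cdot\bar\nu,\,iS].
\]
For $k=1$ both sides are $\Delta'(\kappa\cdot\bar\nu\cdot\iota S)$. For $k=2$
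they are $\Delta'\kappa\cdot\Delta'(\bar\nu\cdot\iota S)$ and
$\Delta'(\kappa\cdot\bar\nu)\cdot\Delta'\iota S$. By Lemma \ref{nubar} and
\eqref{right}, each of these equals
$\Delta'\kappa\cdot\Delta'\bar\nu\cdot\Delta'\iota S$. This proves the claim.

Compose the claim with $\id\ot p\ot\id_A$. By \eqref{key2} the right hand side
becomes independent of $k$. Since $\lambda S=(\bar\nu\cdot\iota S)\Delta_A$, the
morphism
\[
E_k:=\big((\id\ot p)F_k\ot\id_A\big)(\id\ot\lambda S)
\]
is independent of $k$ too. From \eqref{R1}, \eqref{colin} and naturality of the
braiding we obtain
\begin{align*}
F_k(\id\ot iS)
&=\big((\id\ot p)F_k\ot q\m\big)(\id\ot\Psi_{H,H}\ot i)(\Delta\ot\lambda S)\\
&=(\id_R\ot q\m)(\Psi_{H,R}\ot i)(\id\ot E_k)(\Psi_{H,H}^{-1}\Delta\ot\id_A).
\end{align*}
Hence $F_1(\id\ot iS)=F_2(\id\ot iS)$. In other words
$\Delta(x\cdot iS)=\Delta x\cdot\Delta iS$ for every $x:X\to H$.

Since $\Delta i$ is an algebra morphism, $\Delta iS*\Delta i=\eta\eps$. With
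$\Delta_A^{(2)}=(\Delta_A\ot\id_A)\Delta_A$ it follows that
\begin{align*}
\Delta(\id\cdot i)
&=\big(\Delta(\id\cdot i)\cdot\Delta iS\cdot\Delta i\big)(\id\ot\Delta_A^{(2)})\\
&=\big(\Delta(\id\cdot i\cdot iS)\cdot\Delta i\big)(\id\ot\Delta_A^{(2)})
=\Delta\cdot\Delta i .
\end{align*}
Lemma \ref{partial}(b) and \eqref{fact} now give
$F_1=\Delta(\id\cdot i\cdot j)=\Delta(\id\cdot i)\cdot\Delta j
=\Delta\cdot\Delta i\cdot\Delta j=F_2$.
\end{proof}

\begin{remark}
Over a field the theorem applies whenever one of the factors is a connected
coalgebra, since $\sum_{n\ge0}(\eta\eps-\id_A)^{*n}$ is then an antipode of that
factor $A$.
\end{remark}

\subsection{Cross Product Hopf Algebras}

A cross product bialgebra is a Hopf algebra if both factors have antipodes
\cite[Proposition 5.5]{BCT13}. The converse is discussed in \cite{BCT13}, and it
is noted in \cite[Section 2]{Li26} for locally finite linear abelian categories.
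We prove it in every braided category, and without assuming that $H$ is a
bialgebra.

\begin{proposition}\label{antipodes}
For any Hopf datum the following statements hold.
\begin{enumerate}
\item $A$ has an antipode if and only if $ip$ is convolution invertible. The same
is true for $B$ and $jq$.
\item $H$ has an antipode if and only if both $A$ and $B$ have antipodes. In this
case $S_H=jS_Bq*iS_Ap$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $f\mapsto ifp$ is an injective homomorphism of convolution monoids.
So an antipode $S$ of $A$ gives the inverse $iSp$ of $ip$. Conversely let $U$ be
inverse to $ip$ and put $S=pUi$. By \eqref{lin} and \eqref{colin},
$\id_A*S=p(ip*U)i=\eta\eps$. Hence $iSp$ is a right inverse of $ip$ and therefore
equals $U$. Then $i(S*\id_A)p=U*ip=\eta\eps$, so that $S*\id_A=\eta\eps$.

(2) Sufficiency and the formula follow from $\id=ip*jq$. Conversely let $S_H$ be
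an antipode of $H$, and put $U=jq*S_H$ and $V=S_H*ip$. Then $ip*U=\eta\eps$ and
$U*\id=jq$. By Lemma \ref{partial}(d) and \eqref{colin},
\[
(\id\ot q)(\Delta U*\Delta)=(\id\ot q)\Delta(U*\id)=(jq\ot q)\Delta
=(\id\ot q)\big((U\ot\eta_H)*\Delta\big).
\]
From \eqref{fact} and \eqref{lin} we get $q\m=q\m(jq\ot\id)$. So for
$x,y:H\to H\ot H$ the morphism $(\id\ot q)(x*y)$ depends on $x$ only through
$(\id\ot q)x$. Since $\Delta=(\id\ot\eta_H)*(\eta_H\ot\id)$ is convolution
invertible, we may cancel it and obtain $(\id\ot q)\Delta U=U\ot\eta_B$.
Consequently $U=(p\ot q)\Delta U=ipU$. By mirror symmetry $V=jqV$.

The morphism $e:=U*ip=jq*V$ thus factors both through $i$ and through $j$. Hence
$e=ipjqe=\eta\eps e$. As $\eps S_H=\eps$, we have $\eps e=\eps$, and so
$e=\eta\eps$. Therefore $ip$ is invertible, and so is $jq=U*\id$. Now apply (1).
\end{proof}

We can now state the counterpart of \cite[Theorem 2.16]{BD99} without trivalence.

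\begin{theorem}\label{thm-class}
Let $L$ be an algebra and a coalgebra in $\C$. The following statements are
equivalent.
\begin{enumerate}
\item $L$ is isomorphic, as an algebra and coalgebra, to $A\ot B$ with the
structure \eqref{structure} of a Hopf datum in which $A$ or $B$ has an antipode.
\item $L$ is a bialgebra isomorphic to a cross product bialgebra in which one of
the factors has an antipode.
\item $L$ is a bialgebra, and there are algebras and coalgebras $A,B$, algebra
morphisms $i:A\to L$, $j:B\to L$ and coalgebra morphisms $p:L\to A$, $q:L\to B$
such that $pi=\id_A$, $qj=\id_B$, the morphisms $i\cdot j$ and
$(p\ot q)\Delta_L$ are mutually inverse, and $ip$ or $jq$ is convolution
invertible.
\end{enumerate}
If $L$ has an antipode, the conditions on antipodes and convolution inverses in
{\rm(1)--(3)} hold automatically. Formulas \eqref{phis} and \eqref{structure}
give a bijection between the Hopf data in which both factors have antipodes and
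the cross product bialgebras which are Hopf algebras.
\end{theorem}

\begin{proof}
Theorem \ref{thm-bialg} gives (1)$\Rightarrow$(2), and
\cite[Proposition 2.7]{BD99} gives (2)$\Rightarrow$(1). Without their final
conditions, (2) and (3) are equivalent by \cite[Proposition 2.2]{BD99}. The
isomorphism is $i\cdot j$, and it identifies $i,j,p,q$ with the morphisms of
Section \ref{prelim}. The final conditions correspond to each other by
Proposition \ref{antipodes}(1). The remaining assertions follow from Proposition
\ref{antipodes}(2), Theorem \ref{thm-bialg} and the uniqueness of the Hopf datum
of a cross product bialgebra.
\end{proof}

\section{Hopf Data with a Factor of Rank Two}\label{two}

In this section $\C$ is the category of modules over a non-zero commutative ring
$\K$. For $\beta\in\K$ let $A_\beta=\K1\oplus\K u$ with
\[
u^2=u,\qquad \eps(u)=0,\qquad \Delta(u)=u\ot1+(1+\beta u)\ot u,
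\]
and with $1$ group-like. If $1+\beta$ is invertible, then $A_\beta$ has the
antipode $S(1)=1$, $S(u)=-(1+\beta)^{-1}u$. For $\beta=-1$ we obtain the
bialgebra of the two-element monoid $\{1,1-u\}$, which has no antipode.

\subsection{Reduction of the Axioms}

Let $B$ be an algebra and a coalgebra such that $\eps$ is an algebra map and $1$
is group-like. Let $\chi:B\to\K$ be an algebra map, let $g\in B$ be group-like,
and let $\partial,d:B\to B$ be linear maps with
\begin{equation}\label{C0}
\partial^2=\partial,\qquad d^2=\beta d,\qquad \partial1=d1=0,\qquad
\eps\partial=\eps d=0 .
\end{equation}
Together with the prescribed values on $1\in A_\beta$, the formulas
\begin{equation}\label{actions}
b\la u=\chi(b)u,\qquad b\ra u=\partial b,\qquad \nu_l(u)=g\ot u,\qquad
\nu_r(b)=b\ot1+db\ot u
\end{equation}
define (co-)actions which satisfy the (co-)unit conditions of Definition
\ref{def-datum}. We put
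\[
\tau=\id_B+\beta\partial,\qquad \sigma=\id_B+d,\qquad
\alpha(b)=\chi(b_1)\tau(b_2),\qquad \omega(b)=\sigma(b_1)\chi(b_2).
\]
Then \eqref{phis} gives
\begin{equation}\label{phis2}
\phi_{2,1}(b\ot u)=u\ot\alpha(b)+1\ot\partial b,\qquad
\phi_{1,2}(u\ot b)=g\sigma(b)\ot u .
\end{equation}

\begin{lemma}\label{reduce}
The (co-)actions \eqref{actions} form a Hopf datum if and only if, for all
$b,b'\in B$,
\begin{gather}
(1+\beta)\big(1+(1+\beta)\chi(g)\big)=0,\qquad g=\partial g+\tau(g)g,\qquad
 \beta g=dg+\beta g\sigma(g),\tag{C1}\\
\chi=\chi\partial+\chi\alpha,\qquad \beta\chi=\chi d+\beta\chi\omega,\tag{C2}\\
\partial(bb')=b\,\partial b'+(\partial b)\alpha(b'),\qquad
 d(bb')=(db)b'+\omega(b)\,db',\tag{C3}\\
\Delta(\partial b)=\partial b_1\ot b_2+\tau(b_1)g\ot\partial b_2,\qquad
 \Delta(db)=b_1\ot db_2+db_1\ot g\sigma(b_2),\tag{C4}\\
\Delta(bb')=b_1b'_1\ot b_2b'_2+b_1\,db'_1\ot(\partial b_2)b'_2,\tag{C5}\\
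g\,\sigma(\alpha(b))+d\partial b=\partial db+\tau(\omega(b))\,g .\tag{C6}
\end{gather}
\end{lemma}

\begin{proof}
An axiom in which $a=1$ or $a'=1$ follows from the (co-)unit conditions. So we
put $a=a'=u$ and expand every output in $A_\beta$ in the basis $1,u$. The
components in which some such output is $1$ hold automatically. This leaves one
identity for each axiom. Axioms (H1), (H11), (H7) give (C1). Axioms (H5), (H9)
give (C2), axioms (H4), (H10) give (C3), and axioms (H8), (H6) give (C4). Axiom
(H2) is (C5). Finally, by \eqref{phis2} the two sides of (H3) are
\[
\partial b\ot1+\big(g\,\sigma(\alpha(b))+d\partial b\big)\ot u
\quad\text{and}\quad
\partial b\ot1+\big(\partial db+\tau(\omega(b))g\big)\ot u .\qedhere
\]
\end{proof}

\subsection{A Hopf Datum which Yields no Bialgebra}

Take $\beta=-1$. Let $B$ be the free module with basis $1,t,h,h^2,v,w$, and let
$I$ be the span of the last five elements. The only non-zero products of these
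five elements are
\[
tt=t,\qquad xy=h^2,\qquad xw=w\qquad(x,y\in\{h,h^2\}).
\]
This product is associative. Indeed, $\K h\oplus\K h^2$ is a semigroup algebra,
$\K v\oplus\K w$ is a bimodule over it with zero right action and zero square,
and $\K t$ is a direct factor of $I$. Let $1$, $t$ and $g:=t+h$ be group-like,
and put
\[
\Delta(h^2)=t\ot h^2+h^2\ot t,\qquad \Delta(v)=g\ot v+v\ot t,\qquad
\Delta(w)=t\ot w+w\ot t .
\]
Then $B$ is a coalgebra. Its counit vanishes on $h,h^2,v,w$ and is an algebra
map. Note that $\Delta(h)=t\ot h+h\ot g=g\ot h+h\ot t$. The first three rows of
the following table define $\chi$, $\partial$ and $d$. The other rows are
computed from them.
\[
\begin{array}{c|cccccc}
 &1&t&h&h^2&v&w\\ \hline
\chi&1&0&1&1&0&0\\
\partial&0&0&h&h^2&v-w&0\\
d&0&0&-h&-h^2&-w&-w\\ \hline
\tau&1&t&0&0&w&w\\
\sigma&1&t&0&0&v-w&0\\
\alpha&1&0&t&t&w&0\\
\omega&1&0&t&t&0&0
\end{array}
\]

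\begin{theorem}\label{thm-counter}
Over every non-zero commutative ring these data define a Hopf datum on
$(A_{-1},B)$ for which $H=A_{-1}\ot B$ is not a bialgebra.
\end{theorem}

\begin{proof}
The table shows that $\chi$ is an algebra map and that \eqref{C0} and (C2) hold.
We have $\partial g=h=-dg$ and $\tau(g)g=g\sigma(g)=t$, which gives (C1). For
$b=1,t,h,h^2,v,w$ both sides of (C6) are equal to $g,\,0,\,t-h,\,t-h^2,\,0,\,0$
respectively.

\emph{Condition (C4).} For $b=1$ and $b=t$ all terms vanish. For the remaining
cases the two right hand sides are as follows.
\[
\begin{array}{c|l|l}
b&\partial b_1\ot b_2+\tau(b_1)g\ot\partial b_2
 &b_1\ot db_2+db_1\ot g\sigma(b_2)\\ \hline
g&h\ot g+t\ot h&-g\ot h-h\ot t\\
h^2&h^2\ot t+t\ot h^2&-t\ot h^2-h^2\ot t\\
v&h\ot v+(v-w)\ot t+t\ot(v-w)&-g\ot w+h\ot w-w\ot t\\
w&0&-t\ot w-w\ot t
\end{array}
\]
In each row these are $\Delta(\partial b)$ and $\Delta(db)$.

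\emph{Conditions (C3) and (C5).} They are clear if $b=1$ or $b'=1$, so let
$b,b'\in I$. All the endomorphisms in the table preserve $I$, and
$\Delta(I)\subset I\ot I$. Moreover $tb'=\eps(b')t$ and $vI=wI=0$. It follows
that for $b\in\{v,w\}$ every term of (C3) and (C5) vanishes. For $b=t$ every term
of (C3) vanishes and both sides of (C5) are $\eps(b')\,t\ot t$.

Let $b\in\{h,h^2\}$. For $b'=t,h,h^2,v,w$ both sides of the first identity of
(C3) are $0,h^2,h^2,0,0$ respectively. The second identity reads $d(bb')=-bb'$,
because $t\,d(I)=0$. It holds since $bb'\in\K h^2\oplus\K w$.

It remains to check (C5) for $b=h^2$ and $b=g$. For $b=h^2$ the right hand side
is $t\ot h^2b'+h^2b'\ot t$. This equals $\Delta(h^2b')$, again since
$h^2b'\in\K h^2\oplus\K w$. For $b=g$ the right hand side is
\[
gb'_1\ot tb'_2+g\sigma(b'_1)\ot hb'_2=gb'\ot t+g\sigma(b'_1)\ot hb'_2 .
\]
For $b'=t,g,h^2,v,w$ we have $gb'=t,\ t+h^2,\ h^2,\ 0,\ w$, and the last summand
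is $0,\ t\ot h^2,\ t\ot h^2,\ 0,\ t\ot w$. In each case the sum is $\Delta(gb')$.
By Lemma \ref{reduce} we have a Hopf datum.

\emph{Failure of the bialgebra axiom.} We write $ab$ for $a\ot b\in H$. By
\eqref{phis2} we have $vu=uw+v-w$ and $wu=0$ in $H$. From \eqref{structure},
\[
\Delta_H(u)=u\ot1+(1-u)g\ot u,\qquad
\Delta_H(v)=g\ot v+v\ot t-h\ot uv-w\ot ut .
\]
The map $\rho=(\id\ot p)\Delta_H$ satisfies $\rho(b)=b\ot1+db\ot u$ and
$\rho(ub)=\lambda(u)\rho(b)$. Hence $\rho(v-w)=(v-w)\ot1$ and
$\rho(w)=w\ot(1-u)$. Since $u(1-u)=0$, we get $\rho(uw)=uw\ot(1-u)$. Thus
\[
(\id\ot p)\Delta_H(vu)=vu\ot1-uw\ot u .
\]
On the other hand $p(abu)=\chi(b)au$, and $\chi(v)=\chi(t)=0$. So the second
summand of $\Delta_H(u)$ contributes nothing to the product below, and
\[
(\id\ot p)\big(\Delta_H(v)\Delta_H(u)\big)=vu\ot1-wu\ot u=vu\ot1 .
\]
The two results differ by the basis element $uw\ot u$ of $H\ot A_{-1}$.
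\end{proof}

\begin{remark}
The axioms (H1)--(H11) cannot be repaired by adding further components of the
bialgebra axiom with two inputs and two outputs in $A$ or $B$. By Lemma
\ref{partial}, all sixteen such components hold for every Hopf datum, and hence
in the counterexample.
\end{remark}

For two-dimensional factors the hypothesis of Theorem \ref{thm-bialg} is thus
optimal.

\begin{corollary}\label{sharp}
Let $A$ be a two-dimensional algebra and coalgebra over a field, with $\eps$ an
algebra map and $1$ group-like. Every Hopf datum with first factor $A$ yields a
bialgebra if and only if $A$ has an antipode.
\end{corollary}

\begin{proof}
Let $u$ span $\ker\eps$. Then $u^2=cu$ and $\Delta(u)=u\ot1+1\ot u+\beta u\ot u$
for some scalars $c,\beta$. If $1+c\beta\ne0$, then $S(1)=1$,
$S(u)=-(1+c\beta)^{-1}u$ is an antipode and Theorem \ref{thm-bialg} applies.
Otherwise replacing $u$ by $cu$ shows that $A\cong A_{-1}$, and Theorem
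\ref{thm-counter} applies.
\end{proof}

\subsection{A Non-recursive Cross Product Hopf Algebra}

Let $\Phi$ be the linear operator on $\operatorname{End}(H\ot H)$ of
\cite[Definition 2.8]{BD99}, and let $\pi=jq\ot ip$. A Hopf datum is
\emph{recursive} if for every $f$ there is an $n$ with
$\Phi^n(f)=\Phi^n(\pi f\pi)$. We need only the components
$y_f=(\id\ot p)f(j\ot i)$ and $e_f=(q\ot p)f(\id\ot i)$. Composing the defining
diagram of $\Phi$ with units and counits gives
\begin{equation}\label{Phi}
\begin{split}
y_{\Phi(f)}(b\ot a)&=b_{1\rz}\la a_1\ot e_f(b_{1\ro}\ot b_2\ot a_2),\\
e_{\Phi(f)}(a'\ot b\ot a)&=(a'_{[-1]}\ra y^1)y^2\ot a'_{[0]}y^3,
\end{split}
\end{equation}
where $y^1\ot y^2\ot y^3=y_f(b\ot a)\in A\ot B\ot A$. In particular
$y_{\Phi^2(f)}$ is a linear function of $y_f$. The following example shows that
Theorem \ref{thm-bialg} is not a consequence of \cite[Theorem 2.14]{BD99}.

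\begin{example}\label{ex}
Let $\K$ be a field, and let $\beta,\gamma\in\K$ be non-zero with
$(1+\beta)(1+\gamma)=-1$. Over $\mathbb{Q}$ one may take $\beta=1$ and
$\gamma=-3/2$. Put $A=A_\beta$ and $B=A_\gamma$, and call the generator of $B$
now $v$. Define
\[
\chi(v)=1,\qquad g=1+\gamma v,\qquad \partial v=v,\qquad dv=\beta v .
\]
All four (co-)actions \eqref{actions} are non-trivial. We have $\sigma=\tau$,
$\tau(g)g=1$, $\alpha(v)=\omega(v)=1-v$ and
$\Delta(v)=v\ot1+g\ot v=1\ot v+v\ot g$. These relations give (C1)--(C4) and (C6)
directly. Condition (C5) for $b=b'=v$ amounts to
$\gamma=2+4\gamma+\gamma^2+\beta(1+\gamma)^2$, that is, to
$(1+\gamma)\big(1+(1+\beta)(1+\gamma)\big)=0$. So this is a Hopf datum. Both
factors have antipodes, and by Theorem \ref{thm-class} $H$ is a four-dimensional
Hopf algebra.

Use the basis $1,u,v,uv$ of $H$. Let $f$ send $v\ot u$ to $uv\ot u$ and the other
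fifteen basis tensors to $0$. Then $\pi f\pi=0$. By \eqref{Phi}, the map
$y_{\Phi^2(f)}$ vanishes on $1\ot1$, $1\ot u$ and $v\ot1$, while
\[
y_{\Phi^2(f)}(v\ot u)=\big(dg\la(1+\beta u)\big)\ot(\partial g)v\ot u
=(\beta\gamma)^2\,u\ot v\ot u .
\]
Hence $y_{\Phi^{2n}(f)}=(\beta\gamma)^{2n}y_f\neq0$ for all $n$, and the Hopf
datum is not recursive.
\end{example}

\section{Conclusions and Outlook}

The identities of a Hopf datum do not imply the bialgebra axiom, even for
finite-dimensional vector spaces. They do imply it in every braided category once
one factor has an antipode. Hopf data with antipodes on both factors are exactly
the cross product Hopf algebras. Both classes are invariant under duality and
mirror symmetry, as was hoped for in the last section of \cite{BD99}.

For bialgebras in which neither factor has an antipode, Theorem \ref{thm-bialg}
says nothing, and one still needs recursivity or the supplementary identities of
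\cite{BCT13}. We have not decided whether a one-sided antipode is enough in
Theorem \ref{thm-bialg}, nor whether Corollary \ref{sharp} extends to higher
dimensions. We also do not claim that $6$ is the least possible rank of the
second factor in a counterexample.

\end{document}
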